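# Endomorphism algebras of the Jacobians of $y^q=\text{cubic}$ for $q$ prime to $6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q>7$ be a power of a prime $p\ge5$, and let $f$ be a separable cubic in characteristic zero. For every such $q$ and $f$ we determine the endomorphism algebra of the new part of the Jacobian of $y^q=f(x)$. It is $\mathbb Q(\zeta_q)$ unless the curve is geometrically isomorphic to $y^q=x^3+1$, to $y^q=x^3-x$, or to the sporadic curve $y^{13}=x^3-169x+845$. The bound $q>7$ is optimal.

## 1. Introduction

In what follows $k$ is a field of characteristic zero, and endomorphisms are taken over $\bar k$. For a separable cubic $f\in k[x]$, let $C_{f,N}$ be the smooth projective model of $y^N=f(x)$, and let $j(f)$ be the $j$-invariant of the elliptic curve $C_{f,2}$. This elliptic curve has extra endomorphisms for infinitely many values of $j(f)$. We ask for the corresponding values when the exponent is a prime power $q=p^r$ with $p\geq5$.

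Let $\zeta=\zeta_q$, $E=\mathbb Q(\zeta)$ and $\delta(x,y)=(x,\zeta y)$. The new part
$$J^{\rm new}_{f,q}=(1-\delta^{q/p})J(C_{f,q})$$
has dimension $\varphi(q)$ and carries an action of $\mathbb Z[\zeta]$. Zarhin [Za] computed its endomorphism ring under hypotheses on $k$ and on the Galois group of $f$. Xue and Yu [XY] removed these hypotheses. For $q>7$ they showed that $\operatorname{End}^0(J^{\rm new}_{f,q})$ is $E$, a quadratic extension of $E$, or $E\oplus E$. Their theorem does not say which $f$ gives which algebra, or which quadratic extensions occur.

For $q=5,7$, de Jong and Noot [dJN] found infinitely many members with complex multiplication. For a prime $q\ge11$ there are only finitely many, by Moonen's classification of special families [Mo] and the André–Oort theorem [Ts], but this argument gives no list. We determine the list.

**Theorem 1.1 (Main Theorem).** *Let $q=p^r>7$ with $p\ge5$, and let $f\in k[x]$ be a separable cubic.*

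1. *If $j(f)=0$, then $\operatorname{End}^0(J^{\rm new}_{f,q})\cong\mathbb Q(\zeta_{3q})$.*
2. *If $j(f)=1728$, or if $q=13$ and $j(f)=2^8\,3^3\,13^2$, then $\operatorname{End}^0(J^{\rm new}_{f,q})\cong E\oplus E$.*
3. *In every other case, $\operatorname{End}(J^{\rm new}_{f,q})=\mathbb Z[\zeta_q]$.*

The algebras for $j=0,1728$ are computed in [XY]. The new assertions are (3) and the case $q=13$ of (2), which is represented by
$$y^{13}=x^3-169x+845 .$$

**Corollary 1.2.** *Let $N$ be divisible by some $q\ne13$ as in Theorem 1.1. The Jacobian of $y^N=x(x-1)(x-\lambda)$ has complex multiplication if and only if*
$$\lambda\in\{-1,\ 2,\ 1/2,\ (1\pm\sqrt{-3})/2\}.$$
*For $N=13$ one must add exactly the six roots of $(\lambda^2-\lambda+1)^3=4563\,\lambda^2(\lambda-1)^2$.*

Indeed, $J^{\rm new}_{f,q}$ is an isogeny factor of this Jacobian, and the five displayed values give quotients of Fermat curves.

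**Remark 1.3.** By [dJN], the condition $q>7$ cannot be dropped. The theorem of Xue and Yu also covers $p=2,3$. For these primes the curves reduce differently, and we do not determine the list.

The proof is $p$-adic. Inertia at $p$ acts on de Rham cohomology and commutes with all endomorphisms. An extra endomorphism therefore confines certain Hodge lines to two Galois orbits, and we compute these lines well enough to decide when this happens. This action was used for Fermat curves by Coleman [Co], building on [CM], and later by Obus [Ob]. For $q=p$ the stable reduction of our curves is due to Lehr [Le].

Section 2 computes the Hodge lines, and Section 3 proves Theorem 1.1 case by case. Section 4 constructs the sporadic example and proves a Torelli lemma. The elementary estimates are deferred to Section 5. Sections 4 and 5 do not depend on Section 3.

## 2. The curve and its $p$-adic cohomology

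**2.1.** Fix $q$ as in Theorem 1.1. Write $C=C_{f,q}$ and $J=J^{\rm new}_{f,q}$, and let $L$ be the centralizer of $E$ in $\operatorname{End}^0(J)$. We use the following results of [XY, §§3–4].

- We have $\operatorname{End}^0(J)=L$.
- Either $L=E$, or $L$ is a quadratic étale $E$-algebra and $J$ has complex multiplication.
- We have $L=\mathbb Q(\zeta_{3q})$ for $j=0$, and $L=E\oplus E$ for $j=1728$.

**2.2.** Put $K=W(\bar{\mathbb F}_p)[1/p]$, $I=\operatorname{Gal}(\bar K/K)$ and $K_q=K(\zeta)$. Let $\mathcal O$ be the ring of integers of $K_q$, and define $\sigma_g\in\operatorname{Gal}(K_q/K)$ by $\sigma_g\zeta=\zeta^g$. Choose $\pi\in K_p$ with $\pi^{p-1}=-p$, and normalize the valuation by
$$\operatorname{ord}\pi=1 .$$
We write $a=O(b)$ for $|a|\le|b|$, and $a=o(b)$ for $|a|<|b|$. A finitely generated field of characteristic zero embeds in $\bar K$, so we may take $k=\bar K$.

For odd $n$ with $|n|<q$ and $p\nmid n$, let $H_n\subset H^1_{dR}(J)$ be the eigenspace of $\delta$ containing the class of
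$$\omega_n=y^{(n-q)/2}\,dx .$$
It has dimension $2$. Its intersection with $\mathrm{Fil}^1$ is $0$ for $n>q/3$ and $H_n$ for $n<-q/3$. For $n$ in
$$\mathcal N=\{n\text{ odd}:\ |n|<q/3,\ p\nmid n\}$$
the intersection is the *Hodge line* $\bar K\omega_n$ [XY, §2]. Note that $\pm1,\pm3\in\mathcal N$.

**2.3.** For the rest of Sections 2 and 3, assume $L\ne E$. Then $J$ has potentially good reduction, and $H^1_{dR}(J)=D\otimes_K\bar K$, where $D$ is the rational crystalline cohomology of the reduction [BO]. The group $I$ acts through the second factor. Extend the Frobenius of $K$ to an automorphism of $\bar K$ fixing $\pi$. Together with the crystalline Frobenius, this gives a semilinear operator $\Phi$. Both $I$ and $\Phi$ commute with $L$. An element of $I$ above $\sigma_g$ multiplies the index of $H_n$ by $g$ modulo $q$.

We use the standard compatibility with rigid cohomology. The overconvergent de Rham cohomology of an affinoid with smooth reduction is the rigid cohomology of that reduction, tensored with $\bar K$. It thus carries actions of $I$ and $\Phi$. These commute with maps between such affinoids and with restriction from $J$. Suppose that some disjoint affinoids in $C$ reduce to curves of positive genus, each with one point at infinity. These curves give components of the stable reduction, so restriction from $C$ onto the sum of their cohomology groups is surjective.

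**Lemma 2.4.** *The eigenlines of $L$ in $H^1_{dR}(J)$ are fixed by $\operatorname{Gal}(\bar K/K_q)$ and form two $I$-orbits. Each orbit contains one line in each $H_n$. The Hodge lines are eigenlines, so the orbits divide $\mathcal N$ into two subsets $\mathcal N_1,\mathcal N_2$, called* branches*, one of which may be empty. Moreover:*

1. *If $n,m$ lie on the same branch, $\sigma_{m/n}$ maps the Hodge line of $H_n$ to that of $H_m$.*
2. *The map $n\mapsto-n$ either preserves both branches or exchanges them.*
3. *The orbits span subspaces $D_i\otimes\bar K$ with $D=D_1\oplus D_2$. Either $\Phi$ exchanges the orbits, or each $D_i$ is a subisocrystal whose slopes sum to $\#\{n<-q/3\}+\#\mathcal N_i$.*

*Proof.* The Rosati involution preserves $L$ and is complex conjugation on $E$. Hence $L=E[\beta]$ with $\beta^2\in\mathbb Q(\zeta+\zeta^{-1})^\times$. The only quadratic extension of $K(\zeta+\zeta^{-1})$ is $K_q$, so every homomorphism $L\to\bar K$ lands in $K_q$. These homomorphisms index the eigenlines. This gives the first assertions and (1).

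The polarization pairs $H_n$ with $H_{-n}$. Taking annihilators is $I$-equivariant and preserves both eigenlines and Hodge lines, which gives (2).

If $\Phi$ preserves the orbits, each $D_i$ is a direct summand of the filtered isocrystal of $J$. It is therefore weakly admissible, and (3) is the equality of its Newton and Hodge numbers. ∎

**2.5.** Suppose $j(f)\ne0$. Normalize
$$f=x^3-3x+2w,\qquad j(f)=\frac{1728}{1-w^2},\qquad t=-qw,\qquad \xi=\frac{1-w}{1+w}.$$
The sign of $w$ is at our disposal. For $\operatorname{ord}t>-1$, put
$$\gamma_m=\frac{(1/6)_m(5/6)_m}{m!},\qquad F_n(t)=\sum_{m\ge0}\frac{\gamma_m\,(q+t)^m}{(n+2q)(n+4q)\cdots(n+2mq)},\qquad R_n=\frac{F_n(t)}{F_n(-t)} .$$
Let $\chi$ be the nontrivial character modulo $4$.

**Proposition 2.6.** *Suppose $\operatorname{ord}t>-1$, and let $u$ be any $2q$-th root of $\xi$. There are coordinates on the projective lines $\mathbb P(H_n)$ in which $I$ and $\Phi$ act through their action on $\mathbb P^1(\bar K)$, and in which the Hodge line is*
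$$z_n=\chi(n)\,u^nR_n .$$

*Proof.* Let $U$ be the affinoid $Y^q=1-X^2$, $|X|^2\le|q\pi|$. Its reduction consists of $q/p$ copies of the Artin–Schreier curve $v^p-v=x^2$. For $a=(q-n)/2$, the corresponding eigenspace of its cohomology is spanned by $Y^{-a}dX$. Integration by parts gives
$$X^{2m+1}Y^{-a}dX\sim0,\qquad X^{2m}Y^{-a}dX\sim\frac{(1/2)_m}{(1+n/2q)_m}\,Y^{-a}dX .$$

Put $w_\pm=(1\mp w)/2$. On $|x-1|<1$, define a coordinate $X$ by $4w_+X^2=(x-1)^2(x+2)$. Then $f=-4w_+(1-X^2)$. Since $|q\pi w_+|<1$, setting $y=y_+Y$ with $y_+^q=-4w_+$ embeds a neighbourhood of $U$ in $C$.

Write $x=\cos\phi+\sqrt3\sin\phi$. Then $\sqrt{w_+}X=\sin(3\phi/2)$, so the even part of $dx/dX$ is $2\sqrt{w_+/3}\;{}_2F_1(\tfrac16,\tfrac56;\tfrac12;w_+X^2)$. Thus $\omega_n$ restricts to
$$2\sqrt{w_+/3}\;y_+^{-a}F_n(t)\cdot Y^{-a}dX .$$
The disc around $x=-1$ gives a second copy of $U$. The formula there is the same up to sign, with $w_-$, $F_n(-t)$ and $y_-^q=4w_-$.

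By 2.3, restriction identifies $H_n$ equivariantly with two copies of one line. Take the ratio of the two components as coordinate. With $u^2=-y_+/y_-$, the ratio for $\omega_n$ is $\pm(-1)^au^{q-2a}R_n$, where the sign does not depend on $n$. The choice of $y_+$ and the substitution $X\mapsto-X$ in one copy give the stated formula for any $u$. ∎

**2.7.** If $\operatorname{ord}t\le-1$, rescale $f$ to
$$f=1+2q\pi(x^3+cx),\qquad 0<|c|\le1,\qquad w^2=-27/(16q^2\pi^2c^3).$$
The part of $C$ above $|x|\le1$ reduces to $q/p$ copies of $v-v^p=2(x^3+\bar cx)$. Restriction to one component identifies $H_n$ with Dwork's cohomology of the overconvergent multiples of $\exp(n\pi(x^3+cx))\,dx$.

If $|\varpi-n\pi|<|\pi|$ and $|b-c|<1$, let $\Lambda(\varpi,b)\subset H_n$ be the line spanned by $\exp(\varpi(x^3+bx))\,dx$. For $\sigma\in I$ and $|\lambda-1|<1$ we have
$$\sigma\Lambda(\varpi,b)=\Lambda(\sigma\varpi,\sigma b),\qquad \Lambda(\lambda^3\varpi,b)=\Lambda(\varpi,\lambda^2b).\tag{2.1}$$
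The first formula is seen on a lift of the Artin–Schreier curve to $K$. The second holds because $x\mapsto\lambda x$ reduces to the identity.

**Proposition 2.8.** *In this situation the Hodge line of $H_n$ is $\Lambda(n\pi,c_n)$, where*
$$c_n=c\bigl(1+q^2Y_n(\pi^2c^3)\bigr),\qquad Y_n\in\mathbb Z_p[[Z]],\qquad Y_n(0)\equiv\frac5{81n^2}\pmod p .$$

*Proof.* Put $\nu=n/2q$, $G=n\pi(x^3+cx)$, $Z=\pi^2c^3$ and $\vartheta=c\,\partial_c$. Then
$$\omega_n=(1+G/\nu)^{\nu-1/2}dx=\exp\Bigl(-\frac{G+G^2}{2\nu}+\frac{G^2/4+G^3/3}{\nu^2}+O(q^3)\Bigr)e^Gdx .$$
The classes $e_0=[e^Gdx]$ and $e_1=\vartheta e_0$ form a basis. With $a=(2\vartheta-1)/3$, integration by parts gives
$$\vartheta e_1=e_1-\tfrac13n^2Ze_0,\qquad [G^me^Gdx]=a(a-1)\cdots(a-m+1)e_0 .$$
So $\omega_n$ lies in $\mathbb Z_p[[Z]]e_0+\mathbb Z_p[[Z]]e_1$, and
$$\omega_n\equiv\Bigl(1-\frac{a^2}{2\nu}+\frac{a/24-a^3/6+(\text{a polynomial in }a^2)}{\nu^2}\Bigr)e_0\pmod{q^3}.$$
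Now $a^2e_0=\frac19(1-\frac43n^2Z)e_0$. Hence $\omega_n$ is proportional to $e_0+q^2Be_1$, where $B\equiv5/(81n^2)$ modulo $(p,Z)$.

By Taylor's formula, $\Lambda(n\pi,c(1+q^2Y))$ is spanned by $\sum_m(q^2Y)^m\binom{\vartheta}{m}e_0$, which is congruent to $e_0+q^2Ye_1$ modulo $q^3$. Hensel's lemma now gives $Y_n$. ∎

## 3. Jacobians with extra endomorphisms

In this section $L\neq E$ and $j(f)\ne0,1728$, so $w\ne0$.

**3.1.** When $\operatorname{ord}t>-1$, Lemma 2.4 says that $z_n\in\mathbb P^1(K_q)$, and that $\sigma_{m/n}z_n=z_m$ on each branch. In particular, the absolute value and the reduction of $z_n$ are constant on a branch.

Call $n,m$ a *close pair* if they lie on the same branch and $m/n\in1+p\mathbb Z_p^\times$. If $r\ge2$ and $q\ne25$, then $1$ and $1\pm2p$ lie in $\mathcal N$, and two of them form a close pair.

**Proposition 3.2.** *We have $\operatorname{ord}t\le1$. If $p=5$, then $\operatorname{ord}t\le-1$.*

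*Proof.* Suppose not. By Lemma 5.4, $R_n=1+o(\pi)$. The numbers $|u|^n$ take at most two values, so $|u|=1$. The reductions of $z_1,z_{-1},z_3$ are $\bar u,-\bar u^{-1},-\bar u^3$. Two of them agree, so $\bar u^4=1$.

Therefore $z_1^4$ is a principal unit of $K_q$, and $\xi^2=(z_1/R_1)^{4q}\equiv1\pmod{\pi^p}$. Put $\ell=\log u$ and $G_n=\log R_n$. Then
$$\xi=\pm\exp(2q\ell),\qquad X_n:=\log z_n=n\ell+G_n\in K_q .$$

*The sign $+$.* Here $w=-\tanh(q\ell)$, so $\ell\ne0$ and $t=q^2\ell(1+o(1))$. Since $G_n=5t/(18n)+o(t)$, we get
$$X_n^2=\ell^2n^2\Bigl(1+\frac59\,\frac{q^2}{n^2}+o(q^2)\Bigr).$$
Also $\bar u=\pm1$, so the branches are the two classes modulo $4$. Thus $1$, $-3$ and (if it belongs to $\mathcal N$) $9$ lie on one branch. This contradicts Lemma 5.2, where we use a close pair if $r\ge2$ and $q\neq25$.

*The sign $-$.* Here $w=-\coth(q\ell)$, so $|\ell|=|t|^{-1}$. Hence
$$e:=\operatorname{ord}X_n=-\operatorname{ord}t<1 .$$
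For $r=1$ this is impossible, because logarithms of units of $K_p$ lie in $\pi\mathcal O$. If there is a close pair, with $g=m/n$, then
$$\sigma_gX_n-gX_n=G_m-gG_n=O(p\pi)$$
by Lemma 5.4. Lemma 5.1(2) then gives $e\ge1$, a contradiction.

It remains to treat $q=25$, where $\mathcal N=\{\pm1,\pm3,\pm7\}$. We claim that $5e$ is odd, and that some $\tau$ in the group generated by $I$ and $\Phi$ sends the Hodge line of $H_1$ to that of $H_g$ with $g=\pm3$.

If $1$ lies on the branch of such a $g$, take $\tau=\sigma_g$. Comparing leading terms in $\sigma_gX_1=X_g$ gives $g^{5e}\equiv g\pmod5$, so $5e$ is odd. Otherwise $3$ and $-3$ lie on one branch, and $\sigma_{-1}X_3=X_{-3}$ shows that $5e$ is odd. In this case both branches have even size by Lemma 2.4(2). The isocrystal $D$ has the single slope $1/2$, being two copies of an isocrystal of rank one over $K_q$. If $\Phi$ preserved the orbits, Lemma 2.4(3) would give $\#\mathcal N_i=3$. So $\Phi$ exchanges them, and the claim follows.

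The operator $\tau^4$ preserves the orbits, so $\tau^4z_1=\sigma_{81}z_1$. Iterating $\tau X_1=gX_1+(G_g-gG_1)$ and using Lemma 5.4, we get
$$\operatorname{ord}(\sigma_{81}X_1-81X_1)\ge4-\max(e,3e).$$
Lemma 5.1(2) excludes $e<0$. Hence $e$ is $1/5$ or $3/5$. But then the left side equals $e+4/5$, which is less than $4-3e$. ∎

**Proposition 3.3.** *If $p\ge7$ and $-1<\operatorname{ord}t\le1$, then $q=13$, $j(f)=2^83^313^2$ and $L=E\oplus E$.*

*Proof.* We have $-\xi=(1+q/t)/(1-q/t)$. Take $u=\sqrt{-1}\,v$, where
$$v^p=\exp\bigl(\tfrac p{2q}\log(-\xi)\bigr)=1+p/t+o(p/t).$$
Then $z_n=\sqrt{-1}\,v^nR_n$ and $\operatorname{ord}(v-1)=1-(1+\operatorname{ord}t)/p$.

We use the notation $d,A,P,\eta_i$ of 5.3. Let $h\geq0$ be minimal with $|\eta_h|\le1$, and put $\eta=\eta_h$. Put $\alpha=v-1$ if $h=0$, and $\alpha=2\gamma_{d-1}/(\gamma_d\eta_{h-1})$ otherwise. In both cases
$$\operatorname{ord}\alpha=1-p^{h-1}(1+\operatorname{ord}t)\in(0,1).$$
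Lemma 5.5 gives
$$z_n=\iota\,\bigl(1+n\alpha+o(\alpha)\bigr)\,\frac{A(\eta/n)+O(\pi^2)}{A(-\eta/n)+O(\pi^2)},\tag{3.1}$$
where $\iota=\pm\sqrt{-1}$ is independent of $n$. By Lemma 5.7(1), the numerator or the denominator is a unit.

*Step 1. Each $z_n$ is congruent modulo $\pi$ to a point of $\mathbb P^1(K)$.*

This is clear for $r=1$. Let $r\ge2$. If $m\equiv n\pmod p$, then $v^{m-n}=1+O(\pi^2)$, and corresponding terms of $F_m$ and $F_n$ differ by factors $1+O(p)$. Hence $z_m\equiv z_n\pmod{\pi^2}$ in $\mathbb P^1$. Lemma 5.1(1) now proves the assertion for a close pair, and so on any branch containing one. There is such a branch.

Every $n\in\mathcal N$ has a neighbour $n\pm2p\in\mathcal N$. Either the two form a close pair, or one of them lies on the branch just treated. The assertion follows for $n$.

*Step 2. We have $|\eta|=1$.*

Otherwise $z_n/\iota=1+n\alpha+2\gamma_1\eta/n$, up to terms smaller than $\max(|\alpha|,|\eta|)$. The two linear terms cannot cancel for both $n=1$ and $n=3$. For one of these we get $0<\operatorname{ord}(z_n-\iota)<1$, contrary to Step 1.

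*Step 3. We have $q=13$.*

Write $\eta=\eta^*+\rho$, with $\eta^*$ a unit of $K$ and $|\rho|<1$, and put $y=\eta^*/n$. By Step 1, $z_n$ is congruent to $(\iota A(y):A(-y))$ modulo $\pi$. Expanding (3.1) to first order and using Lemma 5.7(1), we find
$$\bigl|\alpha P(y)+\rho\,\eta^{*-2}(P(y)-1)\bigr|<\max(|\alpha|,|\rho|).$$
So the reduction of $P(\eta^*/n)$ does not depend on $n\in\mathcal N$. The reductions of the $z_n$ take at most two values. Lemma 5.7(2) now gives $q=13$ and $\bar\eta=\pm4$.

After changing the sign of $w$ if necessary, $\bar\eta=4$. Then $4/n$ is a simple root of $A$ modulo $13$ for $n=1$ and $n=-3$. Also $\operatorname{ord}\alpha=12/13$.

*Step 4. We have $h=0$.*

Suppose $h\ge1$, and now write $\eta=4(1+\rho)$. For $n=1,-3$, Lemma 5.6 refines (3.1) to
$$z_n=C_n\bigl(1+n\alpha+o(\alpha)+O(\rho)\bigr)\bigl(\rho+6n^{-8}\epsilon+o(\epsilon)\bigr).$$
Here $C_n$ is a unit of $K$ and $\operatorname{ord}\epsilon=60/13$. The two values of $n^{-8}$ are $1$ and $3$ modulo $13$.

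If $|\rho|\le|\epsilon|$, one of $z_1,z_{-3}$ has order $60/13$, which is impossible in $K_{13}$. Otherwise $\operatorname{ord}\rho=\operatorname{ord}z_1\in\{1,2,3,4\}$. The element $C_1z_{-3}/(C_{-3}z_1)-1$ of $K_{13}$ then has order
$$\min\bigl(\tfrac{12}{13},\ \tfrac{60}{13}-\operatorname{ord}\rho\bigr)\in\bigl\{\tfrac{12}{13},\tfrac8{13}\bigr\},$$
which is again impossible.

*Step 5. Conclusion.*

Now $t=\eta$ lies in the disc $|t-4|<1$. There, for $n=1,-3$, the function $R_n$ is $t-t_n$ times a unit of $\mathbb Z_{13}[[t-4]]$, with $t_n\in\mathbb Z_{13}$.

The value $w^2=675/676$ gives a point $t_*=15\sqrt3/2\in\mathbb Z_{13}$ of this disc, where $\sqrt3\equiv4$. By Proposition 4.3 it has $L\ne E$, so $v^nR_n(t_*)\in\mathbb P^1(K_{13})$ for all $n\in\mathcal N$. But $v^n\notin K_{13}$, since $\operatorname{ord}(v^n-1)=12/13$. Hence each $R_n(t_*)$ is $0$ or $\infty$. In particular, $t_1=t_{-3}=t_*$.

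If $t\ne t_*$, then $\operatorname{ord}(t-t_*)=\operatorname{ord}z_1$ is a positive integer. So $z_{-3}/z_1=v^{-4}(C'+O(\pi))$ with $C'\in\mathbb Z_{13}^\times$, and this does not lie in $K_{13}$. Therefore $t=t_*$ and $j(f)=1728\cdot676=2^83^313^2$.

Finally, $z_1=0$ and $z_{-1}=\infty$, so the eigenlines in every $H_n$ are $0$ and $\infty$. The reduction of $J$ is the product of the Jacobians of the two components in Proposition 2.6, and $L$ preserves both factors. Each factor has dimension $6$, so $E$ is its own centralizer there. Thus $L=E\oplus E$. ∎

We are left with the case $\operatorname{ord}t\le-1$, for which we use the notation of 2.7.

**Lemma 3.4.** *We have $c^3\in K_q$. If $r=1$, then $c\in K_q$.*

*Proof.* Let $\tau\in\operatorname{Gal}(\bar K/K_q)$. By Lemma 2.4 and Proposition 2.8, for all $n\in\mathcal N$,
$$\Lambda(n\pi,\tau c_n)=\Lambda(n\pi,c_n),\qquad \tau c_n-c_n=(\tau c-c)(1+o(1)).\tag{3.2}$$

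Let $p\equiv1\pmod3$, and suppose $\tau c\ne c$. Lemma 5.8(3) shows that $n^{2(p-1)/3}$ is constant modulo $p$ on $\mathcal N$. So every $n\in\mathcal N$ is a cube modulo $p$. For $r\ge2$ this is false, since $\mathcal N$ meets every nonzero class. For $r=1$ we have $\#\mathcal N=(p-1)/3$, so $\mathcal N$ would represent the whole group of cubes. However, $3\in\mathcal N$, while the power of $3$ between $p/3$ and $p$ is not congruent to an element of $\mathcal N$. Hence $c\in K_q$.

Let $p\equiv2\pmod3$. The varieties $J$ and $J^\tau$ have the same reduction and, by Lemma 2.4, the same Hodge filtration. A homomorphism of reductions that preserves Hodge filtrations lifts after multiplication by a power of $p$ [BO, Theorem 3.15]. So the identity lifts to some $\phi\in\operatorname{Hom}(J,J^\tau)[1/p]$. It respects $\delta$ and the polarizations.

The homology of $C$ is generated over $\mathbb Z[\delta]$ by two vanishing cycles (see [Ph], and [Mc] for the hermitian form). Accordingly $T_pJ$ is free of rank two over $\mathbb Z_p[\zeta]$. Up to a scalar independent of $f$, its hermitian form has matrix
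$$\begin{pmatrix}\zeta^{1/2}+\zeta^{-1/2}&-1\\-1&\zeta^{1/2}+\zeta^{-1/2}\end{pmatrix},\qquad\zeta^{1/2}\in\mu_q .$$
Modulo $1-\zeta$ this is the form $2(x_1^2-x_1x_2+x_2^2)$, which is anisotropic over $\mathbb F_p$. So $T_pJ$ is exactly the set of vectors of integral norm, and $\phi$ is an isomorphism. Lemma 4.2 gives $\tau j(f)=j(f)$. Hence $c^3\in K_q$.

If $r=1$ and $c\notin K_p$, then $c$ is not a unit, so $\operatorname{ord}c\ge1/3$. Now (3.2) contradicts Lemma 5.8(1). ∎

**Lemma 3.5.** *If $r=1$, one branch is empty.*

*Proof.* Suppose first that $p\equiv1\pmod3$ or $|c|=1$. The first slope of the curve $v-v^p=2(x^3+\bar cx)$ is then $\lceil(p-1)/3\rceil/(p-1)$, by [Sp] or [SZ]. This is less than $1/2$. The two slope subspaces are stable under $L$, so they are the $D_i$ of Lemma 2.4. Let $D_1$ have the smaller slope. Then
$$\#\mathcal N_1=\lceil(p-1)/3\rceil-\lfloor p/3\rfloor\le1 .$$
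Since $D_1$ is its own annihilator, $\mathcal N_1=-\mathcal N_1$. So $\mathcal N_1$ is empty.

Now let $p\equiv2\pmod3$ and $|c|<1$. Then $\operatorname{ord}c\ge1$ by Lemma 3.4. Use the bases $e^{[n]\pi x^3}dx$, $\,xe^{[n]\pi x^3}dx$, where $[n]$ is the Teichmüller representative. These bases are permuted by $I$. By (2.1) and Proposition 2.8, the Hodge line has coordinate
$$z_n=n\pi c\,(1+o(1)),$$
of order $e=1+\operatorname{ord}c\geq2$.

By Dwork's description of Gauss sums [Bo], $\Phi$ sends the first basis vector to the second times an element of order $(2p-1)/3$. It sends the second to the first times an element of order $(p-2)/3$. It therefore changes the order of a coordinate from $e$ to $(p+1)/3-e$.

If both branches are nonempty, all eigenlines have coordinates of order $e$. Hence $2e=(p+1)/3=\#\mathcal N$. On the other hand, $\sigma_{m/n}z_n=z_m$ implies $(m/n)^{e-1}\equiv1\pmod p$. So each branch has at most $e-1$ elements, a contradiction. ∎

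**Proposition 3.6.** *The case $\operatorname{ord}t\le-1$ does not occur.*

*Proof.* Put $\theta_n=n^2\pi^2c_n^3\in K_q$. By Proposition 2.8,
$$\theta_n=\pi^2c^3n^2\Bigl(1+\frac5{27}\,\frac{q^2}{n^2}+o(q^2)\Bigr).$$
Let $n,m$ lie on one branch, and let $\sigma\in I$ lift $\sigma_{m/n}$. Define $\lambda\equiv1\pmod p$ by $\lambda^3=n\sigma(\pi)/(m\pi)$. By (2.1),
$$\Lambda(m\pi,\lambda^2\sigma c_n)=\Lambda(m\pi,c_m).$$
The two second arguments differ by $\sigma c-c+O(p)$. If Lemma 5.8(1) or (2) forces them to be equal, cubing gives $\sigma\theta_n=\theta_m$. We arrange this in each case.

- If $r=1$, then $\operatorname{ord}(\sigma c-c)\ge1$, and any $n,m$ will do by Lemma 3.5.
- If $r\ge2$ and $p\ge7$, choose $n\ne m$ among $1,\,1\pm2q/p$. Then $\operatorname{ord}(\sigma b/b-1)\ge1-p^{1-r}>1/3$ for all $b\in K_q^\times$. Since $c^3\in K_q$, a suitable lift $\sigma$ satisfies the same bound for $b=c$.
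- If $r\ge3$ and $p=5$, choose $n\ne m$ among $1,\,1\pm2q/25$. The same argument gives the bound $1/5-5^{1-r}>1/15$.
- If $q=25$, choose $n\ne m$ among $1,3,7$. Either $c$ is a unit of $K_q$ or $\operatorname{ord}c\ge1/15$. In both cases $\operatorname{ord}(\sigma c-c)\ge1/15$.

Each case contradicts Lemma 5.2. ∎

*Proof of Theorem 1.1.* By 2.1 we may assume $j(f)\ne0,1728$. If $L\ne E$, Propositions 3.2, 3.3 and 3.6 show that $q=13$, $j(f)=2^83^313^2$ and $L=E\oplus E$. Conversely, $L\ne E$ for this curve by Proposition 4.3. In all other cases $\operatorname{End}(J)$ is an order of $E$ containing $\mathbb Z[\zeta]$, so it equals $\mathbb Z[\zeta]$. ∎

## 4. Elliptic surfaces and construction of the example

**4.1.** We use a construction of Berger [Be] and Ulmer [Ul], over an algebraically closed field $k$ of characteristic zero. Let $f_1,f_2$ be separable cubics, let $C_i=C_{f_i,q}$, and let $C_i^\circ$ be the complement of the four ramification points. With $s=y_1/y_2$, the quotient of $C_1^\circ\times C_2^\circ$ by $\delta\times\delta$ is
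$$V:\quad f_1(x_1)=s^qf_2(x_2)\ne0 .$$
Differences of ramification points are torsion, and $\delta$ has only finitely many fixed points on each Jacobian. Taking invariants in the Picard group of the product therefore gives
$$\operatorname{Pic}(V)\otimes\mathbb Q=\operatorname{Hom}_\delta(J(C_1),J(C_2))\otimes\mathbb Q.\tag{4.1}$$

The pencil of plane cubics $f_1(x_1)=Tf_2(x_2)$ has nine distinct base points. It defines a rational elliptic surface with fibres of type IV at $T=0,\infty$. Its other singular fibres have total Euler number $4$. Let $\mathcal S$ be the minimal model of its pullback by $T=s^q$. Then $\mathcal S$ contains $V$, its fibres at $s=0,\infty$ have type IV or IV\*, and $\chi(\mathcal O_{\mathcal S})\ge q/3>3$.

**Lemma 4.2.** *If an isomorphism $\phi:J^{\rm new}_{f_1,q}\to J^{\rm new}_{f_2,q}$ respects $\delta$ and the induced polarizations, then $j(f_1)=j(f_2)$.*

*Proof.* Let $\psi=\phi\circ(1-\delta^{q/p}):J(C_1)\to J(C_2)$. Let $\mathcal L$ be the corresponding line bundle on $C_1\times C_2$, trivialized on the two fibres through $(\infty,\infty)$. Then
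$$\mathcal L^2=-\operatorname{Tr}(\psi^\dagger\psi\mid H_1)=-2\operatorname{Tr}_{E/\mathbb Q}(2-\zeta_p-\zeta_p^{-1})=-4q .$$
Both $\psi$ and $\psi^\dagger$ kill the points fixed by $\delta$. So $\mathcal L$ is trivial on all eight fibres over ramification points. Linearize it so that $\delta\times\delta$ acts trivially at $(\infty,\infty)$. Moving along these fibres shows that the action is trivial at all sixteen fixed points. Hence $\mathcal L$ descends to the quotient, with square $-4$.

Pull it back to a resolution and push it forward to $\mathcal S$. The resulting divisor has fibre degree $0$ and square at least $-4$. It thus defines a section of height at most $4$.

Suppose that all fibres over $s\ne0,\infty$ are irreducible. By Shioda's height formula [Sh], every nonzero section then has height at least $2\chi(\mathcal O_{\mathcal S})-8/3>4$. So our section is zero, and the divisor is equivalent on $V$ to a sum of fibres of $s$. These are principal, which contradicts (4.1) because $\psi\ne0$.

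Therefore some cubic $f_1(x_1)=Tf_2(x_2)$ with $T\ne0,\infty$ contains a line. This says that $f_1(ax+b)=Tf_2(x)$ for some $a,b$. ∎

**Proposition 4.3.** *If $q=13$ and $j(f)=2^83^313^2$, then $L\ne E$.*

*Proof.* Take $f_1=f_2=x^3-3x+2w$, with $1-w^2=1/676$. The Jacobian of a plane cubic $x^3+y^3+ax+by+e=0$ is
$$Y^2=X^3-48abX-16(4a^3+4b^3+27e^2).$$
(Solve for $x-y$ in terms of $x+y$, and use the invariants of the resulting binary quartic.)

Apply this with $y=-T^{1/3}x_2$, $a=-3$, $b=-3T^{2/3}$ and $e=2w(1-T)$. Replace $X$ by $12T^{1/3}(X+1)$ and rescale $Y$. The generic member of the pencil becomes
$$\mathcal E:\quad Y^2=TX^2(X+3)+\frac{(T-1)^2}{676}.$$
This holds over $k(T)$, because $\mathcal E$ has only quadratic twists, and a cubic extension trivializes none of them.

Now let $T=s^{13}$ and $v=(s+1)^2/s$. Put
$$g=s^{-6}\,\frac{s^{13}-1}{s-1}=v^6-11v^5+45v^4-84v^3+70v^2-21v+1,$$
so that $(T-1)^2=T(v-4)g^2$. Expanding both sides verifies the identity
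$$g+39v+\tfrac{13}4v^3(v-4)=\bigl(v^3-\tfrac{11}2v^2+9v+1\bigr)^2 .$$
It shows that
$$X=\frac g{13v},\qquad Y=\frac{s^8\,g\cdot\bigl(v^3-\frac{11}2v^2+9v+1\bigr)}{13\sqrt{13}\,(s+1)^3}$$
is a point $Q\in\mathcal E(k(s))$.

Suppose $L=E$. By (4.1), $\operatorname{Pic}(V)\otimes\mathbb Q$ is spanned by the images of the graphs of the powers of $\delta$. These are the vertical curves $x_1=x_2$, $s=\zeta^i$. Hence the generic fibre of $V$ has torsion Picard group. Its boundary consists of the nine base points and one closed point at infinity, all defined over $k(T)$. So a nonzero multiple of $Q$ is defined over $k(T)$.

Consequently $\sigma\mapsto\sigma Q-Q$ is a cocycle from $\operatorname{Gal}(k(s)/k(T))\cong\mathbb Z/13$ to the torsion of $\mathcal E(k(s))$. This torsion group has order dividing $3$, because of the additive fibre at $s=0$. The cocycle therefore vanishes, and $Q$ is defined over $k(T)$. This is absurd, since $X$ has a pole at $s=-1$ and none at $s=-\zeta$. ∎

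## 5. Arithmetic results

We keep the notation of 2.2 and 2.5. The first lemma is a form of Tate's estimate for the cyclotomic tower [Ta].

**Lemma 5.1.** *Let $r\ge2$, $g\in1+p\mathbb Z_p^\times$, $a\in\mathbb Z$ and $z\in K_q$.*

1. *If $\sigma_gz-z\in\pi^{a+1}\mathcal O$, then $z\in K_p+\pi^a\mathcal O$.*
2. *If $\sigma_gz-gz\in p\pi^a\mathcal O$, then $z\in\pi^a\mathcal O$.*

*Proof.* Write $\mathcal O=M_1\oplus\dots\oplus M_r$, where $M_1=\mathcal O\cap K_p$ and $M_i$ is spanned over $M_1$ by the primitive $p^i$-th roots of unity. Each $M_i$ is stable under $\sigma_g$.

Let $i\ge2$, $N=p^{i-2}$ and $b\in\{1,g\}$. The operator $\sigma_g^N-b^N$ is diagonal on $M_i$, with eigenvalues of order $1$, and it is a multiple of $\sigma_g-b$. So $\pi(\sigma_g-b)^{-1}$ preserves $M_i$. On $M_1$, the operator $\sigma_g-g$ is $p$ times a unit. Both assertions follow. ∎

**Lemma 5.2.** *Let $\theta\in\bar K^\times$ and $\kappa\in\{5/9,\,5/27\}$. Suppose that the elements*
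$$\theta_n=\theta n^2\bigl(1+\kappa q^2/n^2+o(q^2)\bigr),\qquad n\in\mathcal N,$$
*lie in $K_q$. Then the relation $\sigma_{m/n}\theta_n=\theta_m$ fails:*

1. *for all $m\ne n$ with $m\equiv n\pmod p$, if $r\ge2$;*
2. *for all $m\ne\pm n$, if $q=25$;*
3. *for $n=1$ and some $m\in\{-3,9\}\cap\mathcal N$, if $r=1$.*

*Proof.* If the relation holds, $\theta_m/\theta_n$ has norm $1$ over $K$. Hence $(m/n)^{2\varphi(q)}\equiv1\pmod{q^2}$. Equivalently, $m^{p-1}\equiv n^{p-1}\pmod{p^{r+1}}$. This is false in (1), because $0<|m-n|<q$. It is false in (2), because $1,3^4,7^4$ are distinct modulo $125$.

In (3), the norm gives the sharper congruence
$$2\log m\equiv\kappa p^2(1-m^{-2})\pmod{p^3}.$$
If $p\ge29$, then $9\in\mathcal N$. The congruences for $m=-3$ and $m=9$ give $16/9\equiv80/81\pmod p$, which is false.

For $p=13,17,19,23$, the congruence for $m=-3$ already fails modulo $p^2$. Indeed $3^3\equiv27$, $3^8\equiv203$, $3^9\equiv189$ and $3^{11}\equiv461$ modulo $p^2$, respectively. Each of these is $\pm1$ modulo $p$ but not modulo $p^2$.

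For $p=11$ we have $3^5=1+2p^2$. The congruence becomes $4/5\equiv8\kappa/9$, that is, $\kappa\equiv2\pmod{11}$. But $5/9\equiv3$ and $5/27\equiv1$. ∎

**5.3.** The next estimates are congruences of the kind introduced by Dwork [Dw]. Assume $\operatorname{ord}t>-1$, and put
$$d=\lfloor p/6\rfloor,\qquad A(y)=\sum_{m=0}^d\gamma_my^m,\qquad P(y)=A(y)A(-y),\qquad\eta_i=(-p)^{(p^i-1)/(p-1)}\,t^{p^i}.$$
The coefficients of $A$ are units, and $\operatorname{ord}\eta_i=p^i(1+\operatorname{ord}t)-1>-1$.

We have $\gamma_m=m!\binom{-1/6}m\binom{-5/6}m$. At each position, the $p$-adic digits of $-1/6$ and $-5/6$ are $d$ and $p-1-d$, in some order. Let $m_i$ be the digits of $m$, and let $b(m)$ be the total number of borrows when $m$ is subtracted from these two numbers. Kummer's theorem gives
$$\operatorname{ord}(\gamma_mt^m)=\sum_im_i\operatorname{ord}\eta_i+(p-1)b(m).\tag{5.1}$$
A digit $m_i>d$ causes a borrow, and a digit $m_i>p-1-d$ causes two.

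**Lemma 5.4.** *Suppose $\operatorname{ord}t>1$ or $p=5$. Then $R_n=1+o(\pi)$, and $R_{n'}-R_n=O(p\pi)$ for $n'\equiv n\pmod p$. If $p=5$, then*
$$\operatorname{ord}(R_n-1)\ge4+\min(\operatorname{ord}t,\,3\operatorname{ord}t).$$

*Proof.* Corresponding terms of $F_n$ and $F_{n'}$ differ by factors $1+O(p)$ that do not depend on $t$. So it suffices to show that $F_n(\pm t)=1+o(1)$ and to bound the terms of $F_n(t)-F_n(-t)$.

If $\operatorname{ord}t>1$, these terms are $O(t)$, because $\gamma_m\in\mathbb Z_p$. If $p=5$ and $\operatorname{ord}t\ge0$, they are $O(5t)$, because $5\mid\gamma_m$ for $m\ge1$.

Let $p=5$ and $\operatorname{ord}t<0$. Each nonzero digit contributes at least $4+m_i\operatorname{ord}t>0$ to (5.1). An odd $m$ has a digit $1$ or $3$, so $\operatorname{ord}(\gamma_mt^m)\ge4+3\operatorname{ord}t>1$. Replacing $\pm t$ by $q\pm t$ changes each term only by $O(q)$. ∎

**Lemma 5.5.** *Let $p\ge7$ and $\operatorname{ord}t\le1$. With $M=\prod_{|\eta_i|>1}\eta_i^d$, every term of $F_n(\pm t)$ is $O(M)$, and*
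$$F_n(\pm t)=\prod_{i\ge0}A(\pm\eta_i/n)+O(\pi^2M).$$

*Proof.* The $m$-th term is $\gamma_m(\pm t/n)^m(1+O(\pi^{p-2}))$. Suppose first that all $m_i\le d$. By the congruences of Lucas and Wilson, $\gamma_m(t/n)^m$ is $\prod_i\gamma_{m_i}(\eta_i/n)^{m_i}$ times $1+O(p)$. These terms give the product.

In $\operatorname{ord}(\gamma_mt^m/M)$, computed from (5.1), every digit contributes a nonnegative amount. A digit greater than $d$ contributes at least $(p-1)-(p-1-2d)=2d\ge2$. ∎

**Lemma 5.6.** *Let $q=13$, and suppose $|\eta_h|=1$ with $h\ge1$. There is an $\epsilon$ of order $60/13$, independent of $n$, such that for $y=\eta_h/n$,*
$$F_n(t)=\bigl(1+O(\pi^2)\bigr)\prod_{i<h}A(\eta_i/n)\cdot\Bigl(A(y)+n^{-8}\epsilon\,\bigl(A(y)+6yA'(y)\bigr)+o(\epsilon)\Bigr).$$

*Proof.* Here $d=2$. Put $m^*=(p^h-1)/6$. Up to $O(\pi^{11}M)$, we may replace the terms by $\gamma_m(t/n)^m$, and keep only those with $m=m'+\mu p^h$, where $m'<p^h$ and $\mu\le2$. We have
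$$\frac{\gamma_m}{\gamma_{m'}\gamma_{\mu p^h}}=\prod_{i<m'}\Bigl(1+\frac{\mu p^h}{i+1/6}\Bigr)\Bigl(1+\frac{\mu p^h}{i+5/6}\Bigr)\Bigl(1+\frac{\mu p^h}{i+1}\Bigr)^{-1}.$$
This is always integral. Modulo $p$ it is $1$ for $m'\le m^*$, and $1+6\mu$ for $m^*<m'\le5m^*$. Summing over $\mu$ gives the factor $A(y)$ in the first range and $A(y)+6yA'(y)$ in the second. As in Lemma 5.5, the sum of $\gamma_{m'}(t/n)^{m'}$ over the first range is $(1+O(\pi^2))\prod_{i<h}A(\eta_i/n)$.

For $m'>m^*$, consider
$$\operatorname{ord}(\gamma_{m'}t^{m'}/M)=\sum_{i<h}(2-m'_i)(1-13^{i-h})+12\,b(m').$$
The highest digit of $m'$ that differs from $2$ exceeds $2$. If its position is below $h-1$, the borrow propagates, and the order exceeds $16$. If its position is $h-1$, the order is at least $12-8\cdot\frac{12}{13}=\frac{60}{13}$. Equality holds exactly for $m'=m^*+8p^{h-1}$, which lies in the second range. Take $\epsilon=\gamma_{m'}t^{m'}/(\gamma_{m^*}t^{m^*})$ for this $m'$. ∎

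**Lemma 5.7.** *Let $p\ge7$, and work over $\bar{\mathbb F}_p$.*

1. *We have $y^2\bigl(A'(y)A(-y)+A(y)A'(-y)\bigr)=P(y)-1$. In particular, $A(y)$ and $A(-y)$ are coprime.*
2. *Let $\eta\ne0$. Suppose that, as $n$ runs through $\mathcal N$, the value $P(\eta/n)$ is constant and $(A(\eta/n):A(-\eta/n))$ takes at most two values. Then $q=13$ and $\eta=\pm4$, and the roots of $A$ are $4$ and $-4/3$.*

*Proof.* The recursion for $\gamma_m$ gives $A'=(y^2A')'+\frac5{36}A$. It follows that the two sides of (1) have the same derivative. Both vanish at $0$ and have degree less than $p$. This proves (1).

In (2), $P$ has degree $2d$. The set $\mathcal N$ meets $p-1$ classes modulo $p$ if $r\ge2$, and $2d+2$ classes if $q=p\equiv5\pmod6$. Both numbers exceed $2d$. Hence $q=p=6d+1$ with $d\ge2$, and the $2d$ points $\eta/n$ are all the roots of $P-P_0$ for some constant $P_0$.

By the second hypothesis, there is a nonzero binary quadratic form $Q$ with
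$$Q(A(y),A(-y))=\lambda(P-P_0)$$
for some constant $\lambda$. Since $\gamma_1\gamma_2\ne0$, no nontrivial linear combination of $A(y)$ and $A(-y)$ is constant. As $Q$ factors into linear forms, $\lambda\ne0$. Factoring $Q(A(y),A(-y))-\lambda A(y)A(-y)=-\lambda P_0$ in the same way gives $P_0=0$. Thus
$$1+\tfrac5{18}y^2+\tfrac{385}{216}y^4+\dots=P(y)=\prod_{n=1,3,\dots,2d-1}(1-n^2y^2/\eta^2).$$

Divide the coefficient of $y^4$ by the square of the coefficient of $y^2$. The left side gives $231/10$. Since $d=-1/6$ in $\mathbb F_p$,
$$\sum n^2=\frac{d(4d^2-1)}3=\frac4{81},\qquad\sum n^4=\frac{d(4d^2-1)(12d^2-7)}{15}=-\frac{16}{243}.$$
So the right side gives $\frac12(1+27)=14$. Hence $p$ divides $231-140=91$, and $p=13$.

Modulo $13$ we have $A=(1-y/4)(1-y/3)$, and $3=-4/3$. Both $\eta$ and $\eta/3$ lie in $\{\pm3,\pm4\}$, so $\eta=\pm4$. ∎

**Lemma 5.8.** *In the notation of 2.7, suppose $\Lambda(\varpi,b_1)=\Lambda(\varpi,b_2)$, where $X=b_2-b_1\ne0$.*

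1. *We have $\operatorname{ord}X\le1/3$, with strict inequality if $p\equiv2\pmod3$.*
2. *If $p=5$, then $\operatorname{ord}X<1/15$.*
3. *If $p\equiv1\pmod3$, then $\operatorname{ord}X=1/(3p^h)$ for some $h\ge0$, and*
$$X^{p^h(p-1)}=C_h\,\varpi^{-2p^h(p-1)/3}(1+o(1)),$$
*where $C_h$ depends only on $p$ and $h$.*

*Proof.* The class $e(b)=[\exp(\varpi(x^3+bx))dx]$ satisfies Airy's equation $e''=\varepsilon be$, with $\varepsilon=-\varpi^2/3$. The classes $e(b_1),e'(b_1)$ form a basis. The hypothesis says that the coefficient $W$ of $e'(b_1)$ in $e(b_2)$ vanishes. With $b=(b_1+b_2)/2$ and $N=i+3j$,
$$W=\sum_{i,j\ge0}\Bigl(-\frac1{12}\Bigr)^j\frac{N!}{i!\,j!\,(2N+1)!}\,\varepsilon^{i+2j}\,b^iX^{2N+1}.$$
Indeed, comparing coefficients shows that this series satisfies $2\partial_b\partial_XW=\varepsilon XW$ and $(\partial_X^2+\frac14\partial_b^2)W=\varepsilon bW$. So it solves Airy's equation in $b_2$, and it has the right initial values at $b_2=b_1$.

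Let $S$ denote the sum of base-$p$ digits. Put $m=2N+1$, and let $l$ be the number of carries in the addition $N+N+1$. Then $p^l\le m$ and $S(m)=2S(N)+1-(p-1)l$. The coefficient of $b^iX^m$ has order
$$S(m)-1-S(N)+S(i)+S(j)\ \ge\ \tfrac23(S(m)-1)-\tfrac13(p-1)l.\tag{5.2}$$
Here we used $S(N)\le S(i)+3S(j)$, and equality requires $i=0$.

(1) We have $m-1\ge(p-1)l$. If $\operatorname{ord}X>1/3$, the first term $X$ therefore strictly dominates, and $W\ne0$. If $\operatorname{ord}X=1/3$, a tie requires $m=p$ and $i=0$, hence $p\equiv1\pmod6$.

(2) Let $p=5$ and $m>1$. Adding $(m-1)/15$ to the right side of (5.2) gives a positive number, unless $m=5$ or $m=25$. For $m=5$ the only pair $(i,j)$ is $(2,0)$. For $m=25$ the pairs are $(12,0),(9,1),(6,2),(3,3),(0,4)$. In each case the left side of (5.2) is nonnegative. So $X$ strictly dominates when $\operatorname{ord}X\ge1/15$.

(3) For $m=p^h$, the term with $i=0$ and $j=(p^h-1)/6$ has order $-h(p-1)/3$. All other terms with $p^h\le m<p^{h+1}$ have larger order. Hence the Newton polygon of $W$ in $X$ has vertices $(p^h,-h(p-1)/3)$, and no other point lies on it. A nonzero root is governed by two consecutive vertices, which gives the stated formula. ∎
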